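\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\bv}{\mathbf v}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Car}{\mathrm{Car}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Optimal Tail Condition for Multilinear Fourier Multipliers\\ in the Full Range of Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

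\begin{document}
\maketitle

\begin{abstract}
A recent theorem of A.~Haar, extending work of G.~Dosidis, B.~Park, and L.~Slav\'ikov\'a, bounds a multilinear Fourier multiplier by a logarithmic moment of its kernel. It requires the symbol to be invariant under dyadic dilations and all exponents to be at least one. We remove both restrictions and weaken the condition on the kernel. For all $0<p_1,\ldots,p_n\le\infty$, the operator is bounded from $H_{p_1}\times\cdots\times H_{p_n}$ to $L_p$ (to $BMO$ if $p=\infty$) as soon as the tails of the dyadic pieces of the kernel lie in $\ell_{1/\lambda}$, where $\lambda$ is explicit. Conversely, the largest norm of an operator with prescribed tails is comparable to the $\ell_{1/\lambda}$ norm of those tails. As consequences, we find the sharp logarithmic exponent for $p<1$ and a necessary and sufficient condition on the weight in the multilinear Baernstein--Sawyer theorem.
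\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of L.~H\"ormander \cite{Ho}, a standard way to bound a Fourier multiplier has been to cut the symbol into dyadic pieces and ask something of each piece. A.~Baernstein and E.~Sawyer \cite[Theorem 3b]{BS} showed how little needs to be asked. For boundedness on $H_1$, it is enough that the rescaled kernels of the pieces be uniformly integrable against a weight whose size on $|y|\sim2^N$ is $\omega(N)$, where $\sum\omega(N)^{-2}<\infty$. A.~Seeger \cite{Se90} proved the corresponding result on $L_p$, for which any power of the logarithm above $|\frac12-\frac1p|$ suffices. See \cite{Ca,Pa19,Se88} for related linear results.

The multilinear theory is more recent. It rests on shifted square and maximal functions, which were brought into the subject by C.~Muscalu \cite{Mu} and whose sharp bounds are in \cite{DPS,Pa24}. With these, G.~Dosidis, B.~Park, and L.~Slav\'ikov\'a \cite[Theorem 2]{DPS} found the sharp power of the logarithm for bilinear operators, and A.~Haar \cite{Ha} found it for $n$-linear ones. Both papers assume that all pieces of the symbol are dilates of one function and that $p\ge1$. Both estimate the operator attached to a single shift and then integrate against the kernel. We will see that this last step loses something, even though the power of the logarithm cannot be lowered. Our goal is to determine how fast the kernels have to decay, for general symbols and for all exponents.

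Let us fix the setting. Throughout, $d\ge1$, $n\ge2$, and
\[
0<p_1,\ldots,p_n\le\infty,\qquad \frac1p=\frac1{p_1}+\cdots+\frac1{p_n},\qquad \frac1{p'}:=1-\frac1p,\qquad r:=\min\{1,p\}.
\]
Note that $1/p'$ is negative when $p<1$. We write $H_p$ for the Hardy space on $\R^d$, so that $H_p=L_p$ for $1<p\le\infty$. We put $Y_p=L_p$ for $p<\infty$ and $Y_\infty=BMO$. The test functions are taken from $\cS_0$, the Schwartz functions with all moments equal to zero.

A \emph{kernel family} is a sequence $\bK=(K^\ell)_{\ell\in\Z}$, bounded in $L_1(\R^{nd})$, such that each $\widehat{K^\ell}$ is supported in $\{1/2\le|\xi|\le2\}$. It defines the operator
\begin{equation}\label{eq:T}
T(f_1,\ldots,f_n)(x)=\sum_{\ell\in\Z}\int_{\R^{nd}}K^\ell(y)\prod_{k=1}^nf_k(x-2^{-\ell}y_k)\,dy,
\end{equation}
which is the $n$-linear Fourier multiplier with symbol $m=\sum_\ell\widehat{K^\ell}(2^{-\ell}\cdot)$. No structure is being imposed on $m$: given a symbol, one can take $K^\ell=(m(2^\ell\cdot)\Psi)^\vee$, where $\Psi$ generates a dyadic partition of unity. We let $\|T\|$ be the best constant in
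\[
\|T(f_1,\ldots,f_n)\|_{Y_p}\le\|T\|\prod_{k=1}^n\|f_k\|_{H_{p_k}},\qquad f_1,\ldots,f_n\in\cS_0 .
\]
The family is \emph{constant} if $K^\ell=K$ for all $\ell$. This is the case studied in \cite{DPS,Ha}.

One exponent governs all of our results. Writing $\min_1$ and $\min_2$ for the smallest and second smallest entries of a list, repetitions included, it is
\begin{equation}\label{eq:lambda}
\lambda=1-\sum_{j=1}^2\min\nolimits_j\Big\{\frac1{p_1},\ldots,\frac1{p_n},\frac1{p'},\frac12\Big\}.
\end{equation}
For $p\ge1$ the entry $\frac12$ can be deleted, and $\lambda$ is the exponent of \cite{Ha}. For $p\le1$ we have
\begin{equation}\label{eq:lambdasmall}
\lambda=\frac1p-\min\Big\{\frac12,\frac1{p_1},\ldots,\frac1{p_n}\Big\}.
\end{equation}
In all cases $0<r\lambda\le1$. Formula \eqref{eq:lambda} with $n=1$ gives the linear exponent $|\frac12-\frac1p|$. Set
\[
D_\alpha(K)=\big\|K(y)\,(\log(e+|y|))^\alpha\big\|_{L_r(\R^{nd})}.
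\]
The main theorem of \cite{Ha} says that, \emph{for $p\ge1$ and constant families, the bound $\|T\|\lesssim D_\alpha(K)$ holds if and only if $\alpha\ge\lambda$.}

We replace the moment $D_\lambda$ by a condition on the tails
\[
\tau_\ell(N)=\|K^\ell\|_{L_r(\{|y|\ge2^N-1\})},\qquad N\in\N_0 .
\]

\begin{thm}\label{thm:main}
Let $0<p_1,\ldots,p_n\le\infty$. There is a constant $C=C(p_1,\ldots,p_n,d,n)$ such that every kernel family satisfies
\[
\|T\|\le C\,\fD(\bK),\qquad\text{where}\quad\fD(\bK):=\sup_{\nu\in\Z}\Big(\sum_{N=0}^\infty\tau_{\nu+N}(N)^{1/\lambda}\Big)^\lambda .
\]
\end{thm}

In the original variables, $\tau_{\nu+N}(N)$ measures the part of the $(\nu+N)$-th kernel that lies outside a ball of radius about $2^{-\nu}$. So $\fD(\bK)<\infty$ is an integral condition of H\"ormander's type, with the sum over the scales taken in $\ell_{1/\lambda}$. The next theorem shows that this is the correct quantity.

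\begin{thm}\label{thm:sharp}
Let $0<p_1,\ldots,p_n\le\infty$ and $0<\delta<1$. The following hold, with constants that may also depend on $\delta$, and with both sides allowed to be infinite.
\begin{enumerate}
\item[(a)] If $t:\N_0\to[0,\infty)$ is nonincreasing and $t(N+1)\ge\delta t(N)$, then
\[
\sup\big\{\|T\|:\tau_\ell(N)\le t(N)\text{ for all }\ell,N\big\}\sim\Big(\sum_{N=0}^\infty t(N)^{1/\lambda}\Big)^\lambda .
\]
The same is true if the supremum is restricted to constant families.
\item[(b)] If each $t_\ell:\N_0\to[0,\infty)$, $\ell\in\Z$, is nonincreasing and $t_\ell(2N+1)\ge\delta t_\ell(N)$, then
\[
\sup\big\{\|T\|:\tau_\ell(N)\le t_\ell(N)\text{ for all }\ell,N\big\}\sim\sup_{\nu\in\Z}\Big(\sum_{N=0}^\infty t_{\nu+N}(N)^{1/\lambda}\Big)^\lambda .
\]
\end{enumerate}
\end{thm}

Some lower bound on the prescribed tails is unavoidable, because a nonzero kernel with compact Fourier support cannot decay arbitrarily fast. The first consequence of these theorems is the extension of Haar's theorem to all exponents.

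\begin{cor}\label{cor:log}
Let $0<p_1,\ldots,p_n\le\infty$. The bound $\|T\|\lesssim D_\alpha(K)$ holds for all constant families if and only if $\alpha\ge\lambda$.
\end{cor}

Theorem \ref{thm:main} is stronger than this corollary, also in the setting of \cite{DPS,Ha}. To compare the two, let $\sigma_j$ be the $L_r$ norm of $K$ on the set $\{2^j\le1+\log_2(1+|y|)<2^{j+1}\}$. Hardy's inequality gives, for a constant family,
\begin{equation}\label{eq:compare}
D_\lambda(K)\sim\big\|(2^{j\lambda}\sigma_j)_{j\ge0}\big\|_{\ell_r},\qquad \fD(\bK)\sim\big\|(2^{j\lambda}\sigma_j)_{j\ge0}\big\|_{\ell_{1/\lambda}} .
\end{equation}
For example, for $L_3\times L_3\to L_{3/2}$ the hypothesis $\sum2^{j/3}\sigma_j<\infty$ of \cite{DPS} is replaced by $\sum(2^{j/3}\sigma_j)^3<\infty$. The gain is strict whenever $r\lambda<1$, see Remark \ref{rem:strict}. When $p\ge1$, this means that at most one of $p_1,\ldots,p_n,p'$ is infinite.

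The second consequence is the multilinear form of the theorems of Baernstein--Sawyer and Seeger.

\begin{cor}\label{cor:weight}
Let $0<p_1,\ldots,p_n\le\infty$, and let $\omega:\N_0\to(0,\infty)$ be nondecreasing with $\omega(N+1)\lesssim\omega(N)$. The bound
\[
\|T\|\lesssim\sup_{\ell\in\Z}\big\|K^\ell(y)\,\omega(\lfloor\log_2(1+|y|)\rfloor)\big\|_{L_r(\R^{nd})}
\]
holds for all kernel families if and only if $\sum_N\omega(N)^{-1/\lambda}<\infty$. In particular, $\|T\|\lesssim\sup_\ell D_\alpha(K^\ell)$ holds if and only if $\alpha>\lambda$.
\end{cor}

\begin{rem}
For $p<1$, the kernel has to be measured in $L_p$: no logarithmic moment in $L_q$ with $q>p$ is sufficient, see Remark \ref{rem:r}. Kernel conditions in $L_p$, and shifts that depend on the scale, also occur in the work of L.~Becker and P.~Durcik \cite{BD} on the bilinear Hilbert transform, where the logarithmic exponents are not claimed to be sharp. Our optimality statements concern conditions on the radial tails; we do not study weights that depend on the direction of $y$. We also do not revisit the application to rough singular integrals in \cite{DPS,Ha}, for which X.~Cen \cite{Ce} has since obtained the sharp class $L\log L$.
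\end{rem}

\noindent\textbf{Idea of the Proof:} Integrating a bound for a single shift leads to the first norm in \eqref{eq:compare}, so we have to treat all shifts together. After a Littlewood--Paley decomposition, we factor each function into three parts: one in $L_1(\ell_\infty)$, one in $L_1(\ell_1)$, and one satisfying a Carleson condition. This leaves a single positive inequality for three sequences. As in \cite{Ha}, a change of variables removes the shift from one of them. The main new step is an orthogonality between shifts of very different lengths. We expand the $L_1(\ell_1)$ part as a telescoping sum of truncated maximal functions. Shifts of different lengths use different terms of that sum, and the remainder obeys a better estimate. Neither interpolation nor the known shifted estimates are used. The counterexamples are built from the wave packets of \cite{DPS,Ha}, with shifts of many lengths superposed.

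\medskip
\noindent\textbf{Plan of the Paper:} Section \ref{sec:setup} collects facts on Hardy spaces and maximal functions and proves the factorization. In Section \ref{sec:proof}, we reduce Theorem \ref{thm:main} to Proposition \ref{prop:key} and then prove that proposition. Section \ref{sec:converse} contains the counterexample and the proofs of Theorem \ref{thm:sharp} and of the corollaries.

\medskip
\noindent\textbf{Notation:} We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the exponents, the dimensions, and parameters that have been fixed. We write $A\sim B$ if $A\lesssim B\lesssim A$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$, and $\Phi_\ell=2^{\ell d}\Phi(2^\ell\cdot)$ for $\Phi\in\cS(\R^d)$. The dyadic cubes of side $2^{-\nu}$ form the set $\cD_\nu$, and $Q_\nu(x)$ is the one containing $x$. The mean of $g$ over a cube $R$ is $\langle g\rangle_R$, and $\E_\nu g(x)=\langle g\rangle_{Q_\nu(x)}$. Finally, $s_+=\max\{s,0\}$, $1/0=\infty$, and factors raised to the power zero are omitted.

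\section{Preliminary Material}\label{sec:setup}

\subsection{Adapted Sequences and Hardy Spaces}

A sequence $F=(F_\ell)_{\ell\in\Z}$ of nonnegative functions on $\R^d$ is \emph{adapted} if each $F_\ell$ is constant on the cubes of $\cD_\ell$. Its Carleson norm is
\[
\|F\|_{\Car}=\sup_{\nu\in\Z}\ \sup_{P\in\cD_\nu}\Big\langle\sum_{\ell\ge\nu}F_\ell\Big\rangle_P .
\]
Observe that $F_\ell\le\|F\|_\Car$ everywhere. For adapted $F$ and $G$ we have the Carleson embedding
\begin{equation}\label{eq:carleson}
\sum_\ell\int F_\ell G_\ell\le\|F\|_\Car\,\big\|\sup_\ell G_\ell\big\|_{L_1}.
\end{equation}
Indeed, for $s>0$, each set $\{G_\ell>s\}$ is a union of cubes of $\cD_\ell$ inside $\{\sup G_\ell>s\}$. Group these cubes by the maximal dyadic cubes of the latter set and integrate in $s$.

It is convenient to index norms by reciprocal exponents. For $a,b\ge0$, put
\[
\|F\|_{a,b}=\begin{cases}\|F\|_{L_{1/a}(\ell_{1/b})}&\text{if }a>0\text{ or }a=b=0,\\[1mm] \|F^{1/b}\|_\Car^{b}&\text{if }a=0<b.\end{cases}
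\]
Then $\|F^s\|_{sa,sb}=\|F\|_{a,b}^s$ for $s>0$.

We need the following classical facts. Part (i) is the nontangential maximal characterization of $H_q$, see \cite[Chapter III]{St}. Parts (ii) and (iii) follow from Peetre's maximal inequality and the Littlewood--Paley characterizations of $H_q$ and $BMO\supset L_\infty$, see \cite{Pe,FJ} or the summary in \cite[Section 2]{DPS}. Part (iv) is Nikol'skii's inequality, see \cite[Chapter 1]{Tr}.

\begin{lem}\label{lem:classical}
Let $0<q\le\infty$ and $f\in\cS_0$. Let $\Phi\in\cS(\R^d)$ have compact Fourier support, and define the adapted sequence
\begin{equation}\label{eq:F}
F_\ell(x)=\sup_{z\in3Q_\ell(x)}|\Phi_\ell*f(z)| .
\end{equation}
\begin{enumerate}
\item[(i)] $\|F\|_{1/q,0}\lesssim\|f\|_{H_q}$.
\item[(ii)] If $\widehat\Phi$ vanishes near the origin, then $\|F\|_{1/q,1/2}\lesssim\|f\|_{H_q}$.
\item[(iii)] Let $q<\infty$, and let $u_\ell\in L_1$ be finitely many functions with $\widehat{u_\ell}$ supported in $\{|\xi|\sim2^\ell\}$. Then $\|\sum u_\ell\|_{L_q}\lesssim\|\sum u_\ell\|_{H_q}\lesssim\|u_\ell\|_{L_q(\ell_2)}$.
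\item[(iv)] If $q\le1$ and $u\in L_1(\R^{nd})$ has Fourier support in a fixed ball, then $\|u\|_{L_1}\lesssim\|u\|_{L_q}$.
\end{enumerate}
\end{lem}

\subsection{Truncated Maximal Functions}

For $g\ge0$ and $\nu\in\Z$, let
\[
M_\nu g(x)=\sup\{\langle g\rangle_R:R\text{ is a cube containing }Q_\nu(x)\}.
\]
The sequence $(M_\nu g)_\nu$ is adapted and nondecreasing in $\nu$. It lies between $\E_\nu g$ and the Hardy--Littlewood maximal function $Mg$. For $0<\gamma<1$, we set $\cM_\nu g=(M_\nu(g^\gamma))^{1/\gamma}$. Since $M$ is bounded on $L_{1/\gamma}$,
\begin{equation}\label{eq:M1}
\big\|\sup_\nu\cM_\nu g\big\|_{L_1}\lesssim\|g\|_{L_1}.
\end{equation}
Enlarging cubes by a factor of $3$ and $7$, respectively, we also see that
\begin{align}
\big(\E_\nu[g(\cdot-z)^\gamma](x)\big)^{1/\gamma}&\lesssim\cM_\nu g(x-z)&&\text{for all }z\in\R^d,\label{eq:M2}\\
\cM_\nu g(x-z)&\lesssim\cM_\nu g(x)&&\text{for }|z|\le2\cdot2^{-\nu}.\label{eq:M3}
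\end{align}

\subsection{A Factorization}

The next lemma is a form of the known factorization of tent spaces and Triebel--Lizorkin sequence spaces, see \cite{CV} and \cite[Section 8]{FJ}. We include its short proof.

\begin{lem}\label{lem:factor}
Let $a,b\ge0$, and let $F$ be adapted with $\|F\|_{a,b}\le1$. Then there are adapted sequences $A,B,C$ with
\[
F_\ell\le A_\ell^{(a-b)_+}B_\ell^{\min\{a,b\}}C_\ell^{(b-a)_+},\qquad \|A\|_{L_1(\ell_\infty)}+\|B\|_{L_1(\ell_1)}+\|C\|_\Car\lesssim1 .
\]
\end{lem}

\begin{proof}
If $a=b$, $a=0$, or $b=0$, then at most one factor is present, and a power of $F$ will do. Otherwise, let $S=\sum_\ell F_\ell^{1/b}$, so that $\int S^{b/a}\le1$. We may assume that $F$ is not identically zero.

Suppose $a>b>0$. Put $S_\ell=\sum_{\nu\le\ell}F_\nu^{1/b}$ and
\[
A_\ell=S_\ell^{b/a},\qquad B_\ell=F_\ell^{1/b}S_\ell^{b/a-1},
\]
with $B_\ell=0$ where $S_\ell=0$. Then $F_\ell=A_\ell^{a-b}B_\ell^b$ and $A_\ell\le S^{b/a}$. Moreover, $\sum_\ell B_\ell\le\int_0^Ss^{b/a-1}ds=\frac abS^{b/a}$.

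Suppose $b>a>0$. Put
\[
B_\ell=F_\ell^{1/b}(M_\ell S)^{b/a-1},\qquad C_\ell=F_\ell^{1/b}/M_\ell S .
\]
Then $F_\ell=B_\ell^aC_\ell^{b-a}$, and $\sum_\ell B_\ell\le(MS)^{b/a}$, whose integral is $\lesssim1$ because $b/a>1$. If $P\in\cD_\nu$ and $\ell\ge\nu$, then $M_\ell S\ge\langle S\rangle_P$ on $P$. Hence $\|C\|_\Car\le1$.
\end{proof}

\section{Proof of the Positive Result}\label{sec:proof}

This section has four parts. The first deduces Theorem \ref{thm:main} from an inequality for adapted sequences, and the second reduces that inequality to the case of three sequences. The last two prove this case.

\subsection{Reducing the Proof to One Estimate}\label{sec:reduction}

Let $\mu=(\mu_\ell)_{\ell\in\Z}$ be finite positive Borel measures on $(\R^d)^{n+1}$, whose points we write as $y=(y_0,\ldots,y_n)$. For $0\le\theta\le1$, put
\[
[\mu]_\theta=\sup_{\nu\in\Z}\Big\|\big(\mu_{\nu+N}\{|y|\ge2^N-1\}\big)_{N\ge0}\Big\|_{\ell_{1/\theta}} .
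\]
This quantity is nondecreasing in $\theta$, and it dominates the total mass of every $\mu_\ell$.

\begin{prop}\label{prop:key}
Let $a_0,\ldots,a_n,b_0,\ldots,b_n\ge0$ satisfy $\sum a_k=\sum b_k=1$, and let $\theta=\sum_k(b_k-a_k)_+$. Then, for all adapted sequences $F_0,\ldots,F_n$,
\begin{equation}\label{eq:key}
\sum_{\ell\in\Z}\iint\prod_{k=0}^nF_{k,\ell}(x-2^{-\ell}y_k)\,dx\,d\mu_\ell(y)\lesssim[\mu]_\theta\prod_{k=0}^n\|F_k\|_{a_k,b_k}.
\end{equation}
\end{prop}

Let us deduce Theorem \ref{thm:main}. Normalize $\|f_k\|_{H_{p_k}}=1$. We will use the measures
\[
d\mu_\ell=d\delta_0(y_0)\,|K^\ell(y_1,\ldots,y_n)|^r\,dy_1\cdots dy_n,\qquad\text{for which}\quad[\mu]_{r\lambda}=\fD(\bK)^r .
\]

Choose $\phi,\psi\in\cS(\R^d)$ with compact Fourier supports such that $\widehat\phi$ is supported in $\{|\xi|\le\frac1{8n}\}$, $\widehat\psi$ vanishes near the origin, and $\widehat\phi+\widehat\psi=1$ on $\{|\xi|\le2\}$. For $J\subset\{1,\ldots,n\}$, let $g_{k,\ell}=\psi_\ell*f_k$ if $k\in J$ and $g_{k,\ell}=\phi_\ell*f_k$ otherwise. Define
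\[
T_{J,\ell}(x)=\int_{\R^{nd}}K^\ell(y)\prod_{k=1}^ng_{k,\ell}(x-2^{-\ell}y_k)\,dy .
\]
The product $\prod_k(\widehat\phi+\widehat\psi)(\xi_k)$ equals $1$ on the support of $\widehat{K^\ell}$. Expanding it, we see that the $\ell$-th term of \eqref{eq:T} is $\sum_JT_{J,\ell}$. The Fourier support of $T_{J,\ell}$ lies in $\{|\xi|\le2\sqrt n\,2^\ell\}$, and we can say more for small $J$.
\begin{itemize}
\item If $J=\emptyset$, then $T_{J,\ell}=0$, because $\sqrt n/(8n)<1/2$.
\item If $J=\{s\}$, then the rescaled frequencies satisfy $\sum_{k\ne s}|\xi_k|\le\frac18$, hence $|\xi_s|\ge\frac38$ and $|\sum_k\xi_k|\ge\frac14$. So $T_{J,\ell}$ has Fourier support in $\{|\xi|\sim2^\ell\}$.
\end{itemize}

Fix $J\ne\emptyset$. The series $T_J=\sum_\ell T_{J,\ell}$ converges uniformly, since $\sum_\ell\|\psi_\ell*f_k\|_{L_\infty}<\infty$. It suffices to show that $\|T_J\|_{Y_p}\lesssim\fD(\bK)$. Let $J'=J$ if $|J|=1$, and let $J'$ be any two-element subset of $J$ otherwise. Let $F_k$ be the sequence \eqref{eq:F} built from $g_{k,\ell}$. By Lemma \ref{lem:classical},
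\begin{equation}\label{eq:Fk}
\|F_k\|_{1/p_k,1/2}\lesssim1\quad(k\in J'),\qquad\|F_k\|_{1/p_k,0}\lesssim1\quad(k\notin J').
\end{equation}

\medskip\noindent\emph{The case $1<p\le\infty$.} By duality and the density of $\cS_0$ in $H_{p'}$, we must bound $\int T_Jf_0$ for $f_0\in\cS_0$ with $\|f_0\|_{H_{p'}}=1$. Choose $\Phi$ with $\widehat\Phi$ even and compactly supported, such that $\widehat\Phi(2^{-\ell}\cdot)=1$ on the Fourier support of $T_{J,\ell}$ for every $\ell$. If $|J|=1$, we may take $\widehat\Phi$ to vanish near the origin. Let $F_0$ be the sequence \eqref{eq:F} built from $\Phi$ and $f_0$. Since $\int T_{J,\ell}f_0=\int T_{J,\ell}(\Phi_\ell*f_0)$, the left side of \eqref{eq:key} dominates $|\int T_Jf_0|$. We take
\[
a_0=\frac1{p'},\quad b_0=1-\frac{|J'|}2,\qquad a_k=\frac1{p_k},\quad b_k=\frac12\,1_{J'}(k)\quad(1\le k\le n).
\]
Then $\|F_k\|_{a_k,b_k}\lesssim1$ for all $k$, by \eqref{eq:Fk} and Lemma \ref{lem:classical}. Exactly two of the $b_k$, say $b_s$ and $b_t$, equal $\frac12$, and the rest vanish. Thus
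\[
\theta=\Big(\frac12-a_s\Big)_++\Big(\frac12-a_t\Big)_+ .
\]
This is one of $0$, $1-a_s-\frac12$, $1-a_t-\frac12$, and $1-a_s-a_t$. Each is at most $\lambda$ by \eqref{eq:lambda}. Proposition \ref{prop:key} now gives $|\int T_Jf_0|\lesssim[\mu]_\theta\le[\mu]_\lambda=\fD(\bK)$.

\medskip\noindent\emph{The case $0<p\le1$.} Let $q=2/|J'|$. Then
\begin{equation}\label{eq:Lplq}
\|T_J\|_{L_p}^p\lesssim\big\||T_{J,\ell}|^p\big\|_{L_1(\ell_{q/p})}.
\end{equation}
For $q=1$ this is trivial. For $q=2$ it follows from Lemma \ref{lem:classical}(iii) and Fatou's lemma.

For fixed $x$, the integrand defining $T_{J,\ell}(x)$ is a function of $y$ with Fourier support in a fixed ball. Also, $|g_{k,\ell}(x-z)|\le F_{k,\ell}(x'-z)$ whenever $x'\in Q_\ell(x)$ and $z\in\R^d$. Hence Lemma \ref{lem:classical}(iv) gives
\[
|T_{J,\ell}|^p\lesssim\E_\ell U_\ell,\qquad U_\ell(x):=\int\prod_{k=1}^nF_{k,\ell}(x-2^{-\ell}y_k)^p\,d\mu_\ell(y).
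\]
Let $b_0=1-p/q$. By duality, the right side of \eqref{eq:Lplq} is at most a constant times the supremum of
\[
\sum_\ell\int Z_\ell\,\E_\ell U_\ell=\sum_\ell\int(\E_\ell Z_\ell)\,U_\ell
\]
over all $Z_\ell\ge0$ with $\|Z\|_{L_\infty(\ell_{1/b_0})}\le1$. The sequence $F_{0,\ell}=\E_\ell Z_\ell$ is adapted, and Jensen's inequality shows that $\|F_0\|_{0,b_0}\le1$. We apply Proposition \ref{prop:key} to $F_0,F_1^p,\ldots,F_n^p$, with $a_0=0$, with $b_0$ as above, and with
\[
a_k=\frac p{p_k},\qquad b_k=\frac p2\,1_{J'}(k)\qquad(1\le k\le n).
\]
By \eqref{eq:lambdasmall},
\[
\theta=b_0+\sum_{k\in J'}\Big(\frac p2-\frac p{p_k}\Big)_+=p\Big(\frac1p-\sum_{k\in J'}\min\Big\{\frac12,\frac1{p_k}\Big\}\Big)\le p\lambda .
\]
Using \eqref{eq:Fk}, we obtain $\|T_J\|_{L_p}^p\lesssim[\mu]_{p\lambda}=\fD(\bK)^p$. It remains to prove Proposition \ref{prop:key}.

\subsection{From Many Sequences to Three}

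Normalize $\|F_k\|_{a_k,b_k}=1$, and apply Lemma \ref{lem:factor} to each $F_k$. We have
\[
\sum_k(a_k-b_k)_+=\sum_k(b_k-a_k)_+=\theta,\qquad\sum_k\min\{a_k,b_k\}=1-\theta .
\]
A weighted geometric mean is at most the largest of its entries. Therefore the integrand in \eqref{eq:key} is bounded by the sum, over $k_1,k_2,k_3\in\{0,\ldots,n\}$, of
\[
A_{k_1,\ell}(x-2^{-\ell}y_{k_1})^\theta\,B_{k_2,\ell}(x-2^{-\ell}y_{k_2})^{1-\theta}\,C_{k_3,\ell}(x-2^{-\ell}y_{k_3})^\theta .
\]
If $\theta=0$, only $B_{k_2}$ is present, and \eqref{eq:key} follows from Fubini's theorem. For $\theta>0$, we fix $k_1,k_2,k_3$ and translate $x$ so that the first factor carries no shift. By homogeneity, it is then enough to prove the following lemma.

\begin{lem}\label{lem:three}
Let $0<\theta\le1$ and $[\mu]_\theta\le1$. Let $A,B,C$ be adapted sequences with $\|A\|_{L_1(\ell_\infty)}\le1$, $\|B\|_{L_1(\ell_1)}\le1$, and $\|C\|_\Car\le1$. Put
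\[
I_\ell(y)=\int A_\ell(x)^\theta\,B_\ell(x-z)^{1-\theta}\,C_\ell(x-z')^\theta\,dx,
\]
where $z=2^{-\ell}(y_{k_2}-y_{k_1})$ and $z'=2^{-\ell}(y_{k_3}-y_{k_1})$. Then $\sum_\ell\int I_\ell\,d\mu_\ell\lesssim1$.
\end{lem}

\subsection{Sorting the Shifts}\label{sec:sorting}

We begin the proof of Lemma \ref{lem:three} by grouping the shifts according to the mass that lies beyond them. For $i\ge0$, let $N_{\ell,i}$ be the least $N\in\N_0$ with $\mu_\ell\{|y|\ge2^N-1\}\le2^{-i}$, and put
\[
\nu_{\ell,i}=\ell-N_{\ell,i},\qquad\text{so that}\quad\ell=\nu_{\ell,0}\ge\nu_{\ell,1}\ge\nu_{\ell,2}\ge\cdots .
\]
The sets
\[
E_{\ell,i}=\{y:2^{N_{\ell,i-1}}-1\le|y|<2^{N_{\ell,i}}-1\},\qquad i\ge1,
\]
cover $\mu_\ell$-almost every point, and
\begin{equation}\label{eq:classes}
\mu_\ell(E_{\ell,i})\le2^{1-i},\qquad|z|,|z'|\le2\cdot2^{-\nu_{\ell,i}}\quad\text{for }y\in E_{\ell,i}.
\end{equation}
Suppose that $\nu_{\ell,j}<\nu\le\nu_{\ell,j-1}$. Then $N=\ell-\nu$ satisfies $0\le N<N_{\ell,j}$, and so $2^{-j}<\mu_{\nu+N}\{|y|\ge2^N-1\}$. Given $\nu$ and $\ell$, there is at most one such $j$. The hypothesis $[\mu]_\theta\le1$ therefore gives
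\begin{equation}\label{eq:count}
\sum_{(\ell,j):\ \nu_{\ell,j}<\nu\le\nu_{\ell,j-1}}2^{-j/\theta}\le1\qquad\text{for every }\nu\in\Z .
\end{equation}

Next we expand $A$. Let $h=\sup_\ell A_\ell$ and $h_\nu=\sup_{\ell\le\nu}A_\ell$. The sequence $(h_\nu)$ is adapted and nondecreasing, and $\sum_\nu\|h_\nu-h_{\nu-1}\|_{L_1}\le\|h\|_{L_1}\le1$. For $j\ge1$, put
\[
\Delta_{\ell,j}=h_{\nu_{\ell,j-1}}-h_{\nu_{\ell,j}},\qquad u_{\ell,j}=\|\Delta_{\ell,j}\|_{L_1}.
\]
Writing $\Delta_{\ell,j}$ as the sum of $h_\nu-h_{\nu-1}$ over $\nu_{\ell,j}<\nu\le\nu_{\ell,j-1}$ and using \eqref{eq:count}, we get
\begin{equation}\label{eq:u}
\sum_{\ell\in\Z}\sum_{j\ge1}2^{-j/\theta}u_{\ell,j}\le1 .
\end{equation}

Fix $\gamma\in(0,1)$ in the definition of $\cM_\nu$. If $\theta<1$, we require $\gamma>\max\{\theta,1-\theta\}$. Set
\[
\beta_\ell=\|B_\ell\|_{L_1},\qquad\chi_\ell=\int C_\ell\,\cM_\ell h .
\]
By the hypothesis on $B$, and by \eqref{eq:carleson} and \eqref{eq:M1},
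\begin{equation}\label{eq:betachi}
\sum_\ell\beta_\ell\le1,\qquad\sum_\ell\chi_\ell\lesssim1 .
\end{equation}

Now fix $\ell$, $i\ge1$, and $y\in E_{\ell,i}$. We abbreviate $\nu_j=\nu_{\ell,j}$, $\Delta_j=\Delta_{\ell,j}$, $\widetilde B=B_\ell(\cdot-z)$, and $\widetilde C=C_\ell(\cdot-z')$. At the scale $2^{-\nu_i}$ the shift is harmless: \eqref{eq:M3}, \eqref{eq:classes}, and $\nu_i\le\ell$ give
\begin{equation}\label{eq:local}
\int\widetilde C\,\cM_{\nu_i}h=\int C_\ell(x)\,\cM_{\nu_i}h(x+z')\,dx\lesssim\chi_\ell .
\end{equation}
We have $A_\ell\le h_\ell=h_{\nu_i}+\sum_{j=1}^i\Delta_j$. Also $h_{\nu_i}\le\cM_{\nu_i}h$, because $h_{\nu_i}\le h$ and $h_{\nu_i}$ is constant on the cubes of $\cD_{\nu_i}$. The subadditivity of $s\mapsto s^\theta$, H\"older's inequality, and \eqref{eq:local} yield
\begin{equation}\label{eq:split}
I_\ell(y)\lesssim\beta_\ell^{1-\theta}\chi_\ell^\theta+\sum_{j=1}^iI_j',\qquad I_j':=\int\Delta_j^\theta\,\widetilde B^{1-\theta}\,\widetilde C^\theta .
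\end{equation}

This already settles the case $\theta=1$. There $I_j'\le u_{\ell,j}$, since $\widetilde C\le1$, and so
\[
\sum_\ell\int I_\ell\,d\mu_\ell\lesssim\sum_\ell\sum_{i\ge1}2^{-i}\Big(\chi_\ell+\sum_{j=1}^iu_{\ell,j}\Big)\lesssim1
\]
by \eqref{eq:classes}, \eqref{eq:u}, and \eqref{eq:betachi}.

\subsection{Orthogonality Between Shifts of Different Lengths}

Let $0<\theta<1$. H\"older's inequality gives $I_j'\le\beta_\ell^{1-\theta}u_{\ell,j}^\theta$. This is not enough, because it uses all of $B_\ell$ for every $j$. We therefore expand $B_\ell$ as well. Put
\[
B_{\ell,j}=\cM_{\nu_{\ell,j}}B_\ell\quad(j\ge0),\qquad v_{\ell,j}=\|B_{\ell,j-1}-B_{\ell,j}\|_{L_1}\quad(j\ge1).
\]
The functions $B_{\ell,j}$ are nonincreasing in $j$. By telescoping and \eqref{eq:M1},
\begin{equation}\label{eq:v}
\|B_{\ell,j}\|_{L_1}\lesssim\beta_\ell,\qquad\sum_{\ell\in\Z}\sum_{j\ge1}v_{\ell,j}\le\sum_\ell\|B_{\ell,0}\|_{L_1}\lesssim1 .
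\end{equation}
By the choice of $\gamma$, we can fix $0<\varepsilon<\theta$ such that
\begin{equation}\label{eq:eps}
\varepsilon+\frac{1-\theta}\gamma\le1,\qquad\varepsilon+\frac\theta\gamma\le1 .
\end{equation}
We claim that, for $y\in E_{\ell,i}$ and $1\le j\le i$,
\begin{equation}\label{eq:claim}
I_j'\lesssim(v_{\ell,j}+\cdots+v_{\ell,i})^{1-\theta}\,u_{\ell,j}^\theta+\beta_\ell^{1-\theta}\,\chi_\ell^\varepsilon\,u_{\ell,j}^{\theta-\varepsilon}.
\end{equation}

The function $\Delta_j$ is constant on the cubes of $\cD_{\nu_{j-1}}$, and $\widetilde C^\theta\le\widetilde C^\varepsilon$. We apply H\"older's inequality on each of these cubes, as the first condition in \eqref{eq:eps} permits, and then \eqref{eq:M2}. This gives
\[
I_j'\le\int\Delta_j^\theta\,\big(\E_{\nu_{j-1}}[\widetilde B^\gamma]\big)^{\frac{1-\theta}\gamma}\big(\E_{\nu_{j-1}}\widetilde C\big)^\varepsilon\lesssim\int\Delta_j^\theta\,B_{\ell,j-1}(\cdot-z)^{1-\theta}\big(\E_{\nu_{j-1}}\widetilde C\big)^\varepsilon .
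\]
Split $B_{\ell,j-1}=(B_{\ell,j-1}-B_{\ell,i})+B_{\ell,i}$. The first part is nonnegative and has integral $v_{\ell,j}+\cdots+v_{\ell,i}$. By $\widetilde C\le1$ and H\"older's inequality, it contributes the first term in \eqref{eq:claim}.

For the second part, \eqref{eq:M3} and \eqref{eq:classes} show that $B_{\ell,i}(\cdot-z)\lesssim B_{\ell,i}$. This function is constant on the larger cubes of $\cD_{\nu_i}$, so we can average a second time. Let
\[
G=\big(\E_{\nu_i}[\Delta_j^\gamma]\big)^{1/\gamma}.
\]
Then $\|G\|_{L_1}\le u_{\ell,j}$ by Jensen's inequality, and $G\le\cM_{\nu_i}h$ because $\Delta_j\le h$. We apply H\"older's inequality on each cube of $\cD_{\nu_i}$, now with the second condition in \eqref{eq:eps}, and use $\E_{\nu_i}\E_{\nu_{j-1}}=\E_{\nu_i}$. We obtain
\begin{align*}
\int\Delta_j^\theta\,B_{\ell,i}^{1-\theta}\big(\E_{\nu_{j-1}}\widetilde C\big)^\varepsilon
&\le\int B_{\ell,i}^{1-\theta}\,G^\theta\big(\E_{\nu_i}\widetilde C\big)^\varepsilon\\
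&\le\|B_{\ell,i}\|_{L_1}^{1-\theta}\Big(\int G\,\E_{\nu_i}\widetilde C\Big)^\varepsilon\|G\|_{L_1}^{\theta-\varepsilon}.
\end{align*}
Here $\int G\,\E_{\nu_i}\widetilde C=\int G\,\widetilde C\lesssim\chi_\ell$ by \eqref{eq:local}. Together with \eqref{eq:v}, this gives the second term in \eqref{eq:claim} and proves the claim.

It remains to sum. By \eqref{eq:classes}, \eqref{eq:split}, and \eqref{eq:claim}, we have $\sum_\ell\int I_\ell\,d\mu_\ell\lesssim\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&=\sum_\ell\beta_\ell^{1-\theta}\chi_\ell^\theta,\\
\Sigma_2&=\sum_\ell\sum_{1\le j\le i}2^{-i}(v_{\ell,j}+\cdots+v_{\ell,i})^{1-\theta}u_{\ell,j}^\theta,\\
\Sigma_3&=\sum_\ell\sum_{1\le j\le i}2^{-i}\beta_\ell^{1-\theta}\chi_\ell^\varepsilon u_{\ell,j}^{\theta-\varepsilon}.
\end{align*}
H\"older's inequality and \eqref{eq:betachi} give $\Sigma_1\lesssim1$. In $\Sigma_2$, we write $i=j+s$ and apply H\"older's inequality in the pair $(\ell,j)$. By \eqref{eq:u} and \eqref{eq:v},
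\[
\Sigma_2\le\sum_{s\ge0}2^{-s}\Big(\sum_{\ell,j}(v_{\ell,j}+\cdots+v_{\ell,j+s})\Big)^{1-\theta}\Big(\sum_{\ell,j}2^{-j/\theta}u_{\ell,j}\Big)^\theta\lesssim\sum_{s\ge0}2^{-s}(s+1)^{1-\theta}\lesssim1 .
\]
In $\Sigma_3$, we sum in $i$ and apply H\"older's inequality in $\ell$. Since $\sum_\ell u_{\ell,j}\le2^{j/\theta}$ by \eqref{eq:u},
\[
\Sigma_3\lesssim\sum_{j\ge1}2^{-j}\Big(\sum_\ell u_{\ell,j}\Big)^{\theta-\varepsilon}\le\sum_{j\ge1}2^{-j\varepsilon/\theta}\lesssim1 .
\]
This proves Lemma \ref{lem:three}, and with it Proposition \ref{prop:key} and Theorem \ref{thm:main}. \qed

\section{Proof of Sharpness}\label{sec:converse}

All of the lower bounds come from one construction. It adapts the examples of \cite{DPS,Ha}. The wave packets are modulations of a nonnegative function, which prevents cancellation between different shifts.

\subsection{The Counterexample}

Fix an integer $\ell_0$ with $2^{\ell_0}\ge12n$.

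\begin{lem}\label{lem:example}
There are $\kappa\in\cS(\R^{nd})$, with Fourier support in $\{1/2\le|\xi|\le2\}$, and a vector $\bv\in\R^{nd}$ with $1\le|\bv|\le\sqrt n$, for which the following holds. Consider a kernel family of the form
\[
K^\ell=\sum_{\rho\in\N}c_{\ell,\rho}\,\kappa(\cdot-\rho\bv),
\]
where the sums are finite and $c_{\ell,\rho}\ge0$. Let $\cL$ be a finite set of integers $\ell\ge\ell_0$, and assume that
\begin{equation}\label{eq:phase}
\operatorname{dist}(2^{-\ell}\rho,\Z)\le\frac1{4n}\qquad\text{whenever }\ell\in\cL\text{ and }c_{\ell,\rho}>0 .
\end{equation}
Let $z_\ell$, $\ell\in\cL$, be distinct even positive integers, and put $\gamma_\ell=c_{\ell,2^\ell z_\ell}$. Then
\[
\|T\|\gtrsim\Big(\sum_{\ell\in\cL}\gamma_\ell^{1/\lambda}\Big)^\lambda .
\]
\end{lem}

\begin{proof}
Choose $\eta\in\cS(\R^d)$ with $\eta\ge0$, with $\eta\ge1$ on the unit ball, and with $\widehat\eta$ supported in $\{|\xi|\le1/2\}$. Let $e_1=(1,0,\ldots,0)\in\R^d$. For integers $j\ne0$, the functions
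\[
w_j(x)=e^{2\pi ij(x,e_1)}\eta(x)
\]
lie in $\cS_0$. Since the $z_\ell$ are distinct integers, we have, for $1\le q\le\infty$,
\begin{equation}\label{eq:bumps}
\Big\|\sum_{\ell\in\cL}|\alpha_\ell|\,\eta(\cdot-z_\ell e_1)\Big\|_{L_q}\lesssim\|\alpha\|_{\ell_q}.
\end{equation}

We distinguish three cases, according to which two entries are the smallest in \eqref{eq:lambda}. In the event of a tie, we avoid the entry $\frac12$. If that entry cannot be avoided, then at least two of the other entries exceed $\frac12$. This forces $1/p'<0$ and $p_k<2$ for all $k$. So the cases are as follows.
\begin{enumerate}
\item[(1)] $\lambda=1-\frac1{p_s}-\frac1{p_t}$ with $s\ne t$, where $p_s,p_t\ge2$ and $p\ge1$.
\item[(2)] $\lambda=\frac1p-\frac1{p_s}$, where $p_s\ge2$ and $p\le2$.
\item[(3)] $\lambda=\frac1p-\frac12$, where $p<1$. Here we set $s=1$.
\end{enumerate}
Let $\xi^*\in\R^{nd}$ have $e_1$ in the slot $s$, have $-e_1$ in the slot $t$ in Case 1, and vanish in the other slots. Choose $\widehat\kappa\ge0$ equal to $1$ on $B(\xi^*,1/8)$ and supported in $B(\xi^*,1/4)$. Let $\alpha_\ell,\alpha_\ell'\ge0$ and $\epsilon_\ell=\pm1$. We take $f_k=\sum_{\ell\in\cL}f_{k,\ell}$ in the slots $s$ and $t$, and we choose $\bv=(\bv_1,\ldots,\bv_n)$, as follows:
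\[
\begin{array}{lll}
(1)&f_{s,\ell}=\alpha_\ell w_{2^\ell}(\cdot-z_\ell e_1),\quad f_{t,\ell}=\alpha'_\ell w_{1-2^\ell}(\cdot-z_\ell e_1),&\bv_s=\bv_t=-e_1,\ \text{other }\bv_k=0;\\[1mm]
(2)&f_{s,\ell}=\epsilon_\ell\alpha_\ell w_{2^\ell}(\cdot-z_\ell e_1),&\bv_s=0,\ \text{other }\bv_k=e_1;\\[1mm]
(3)&f_{s,\ell}=\epsilon_\ell\alpha_\ell w_{2^\ell},&\text{all }\bv_k=e_1.
\end{array}
\]
In the remaining slots, $f_k=f_{k,\ell}=w_1$, so that $\|f_k\|_{H_{p_k}}\lesssim1$.

Expand $f_1\otimes\cdots\otimes f_n$, and consider the term with index $\ell$ in the slot $s$ and, in Case 1, index $\ell'$ in the slot $t$. On its Fourier support, $\widehat\kappa(2^{-j}\cdot)$ vanishes unless $j=\ell$ and, in Case 1, $j=\ell'$. When the indices agree, $|2^{-\ell}\xi-\xi^*|\le\frac32\sqrt n\,2^{-\ell}\le\frac18$ there, and so $\widehat\kappa(2^{-\ell}\xi)=1$. Hence
\begin{equation}\label{eq:formula}
T(f_1,\ldots,f_n)(x)=\sum_{\ell\in\cL}\sum_\rho c_{\ell,\rho}\prod_{k=1}^nf_{k,\ell}(x-2^{-\ell}\rho\bv_k).
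\end{equation}

\emph{Case 1.} By \eqref{eq:formula},
\[
\int T(f_1,\ldots,f_n)\,w_{1-n}=\sum_{\ell,\rho}c_{\ell,\rho}\alpha_\ell\alpha_\ell'\,e^{2\pi i2^{-\ell}\rho}\int\eta\big(x+(2^{-\ell}\rho-z_\ell)e_1\big)^2\eta(x)^{n-1}dx .
\]
Every term has nonnegative real part, by \eqref{eq:phase}. We keep those with $\rho=2^\ell z_\ell$. Since $w_{1-n}\in H_{p'}$, we find that $\|T(f_1,\ldots,f_n)\|_{Y_p}\gtrsim\sum\gamma_\ell\alpha_\ell\alpha_\ell'$. On the other hand, $\|f_s\|_{H_{p_s}}\lesssim\|\alpha\|_{\ell_{p_s}}$ and $\|f_t\|_{H_{p_t}}\lesssim\|\alpha'\|_{\ell_{p_t}}$ by \eqref{eq:bumps}. Optimizing over $\alpha$ and $\alpha'$ gives the result.

\emph{Cases 2 and 3.} In these two cases, respectively, the $\ell$-th term of \eqref{eq:formula} equals $\epsilon_\ell\alpha_\ell e^{2\pi i(2^\ell+n-1)(x,e_1)}$ times
\begin{gather*}
\eta(x-z_\ell e_1)\sum_\rho c_{\ell,\rho}\,e^{-2\pi i(n-1)2^{-\ell}\rho}\,\eta(x-2^{-\ell}\rho e_1)^{n-1},\\
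\sum_\rho c_{\ell,\rho}\,e^{-2\pi i(n-1)2^{-\ell}\rho}\,\eta(x-2^{-\ell}\rho e_1)^{n}.
\end{gather*}
Again all summands have nonnegative real part. So the $\ell$-th term has modulus at least $\alpha_\ell\gamma_\ell$ on $B(z_\ell e_1,1)$, and these balls are disjoint. By Khintchine's inequality, there is a choice of signs with
\[
\|T(f_1,\ldots,f_n)\|_{L_p}\gtrsim\|(\alpha_\ell\gamma_\ell)\|_{\ell_p}.
\]
For every choice of signs, $\|f_s\|_{H_{p_s}}\lesssim\|\alpha\|_{\ell_q}$. In Case 2 this holds with $q=p_s$, by \eqref{eq:bumps}. In Case 3 it holds with $q=2$, by Lemma \ref{lem:classical}(iii). In both cases $\lambda=\frac1p-\frac1q$, and we finish by optimizing over $\alpha$.
\end{proof}

\subsection{Prescribed Tails}

We now prove Theorem \ref{thm:sharp}. The upper bounds follow from Theorem \ref{thm:main}. For the lower bounds, we use that $\kappa$ is a Schwartz function. For $R,N\in\N_0$,
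\begin{equation}\label{eq:tail}
\big\|\kappa(\cdot-2^R\bv)\big\|_{L_r(\{|y|\ge2^N-1\})}\lesssim_\delta(\delta/2)^{(N-R)_+}.
\end{equation}

\emph{Part (a).} Let $R_j=4^{j+1}$. Fix $j_0\ge1$ with $4^{j_0}\ge\ell_0$, and let $j_1>j_0$. Define $c_j\ge0$ by
\[
c_j^r=t(R_j)^r-t(R_{j+1})^r\quad(j_0\le j<j_1),\qquad c_{j_1}=t(R_{j_1}),
\]
and consider the constant family given by
\[
K=\sum_{j=j_0}^{j_1}c_j\,\kappa(\cdot-2^{R_j}\bv).
\]
If $R_j<N$, then $c_j\le t(R_j)\le\delta^{R_j-N}t(N)$. So \eqref{eq:tail} and the $r$-triangle inequality give
\[
\tau_\ell(N)^r\lesssim\sum_{R_j\ge N}c_j^r+\sum_{R_j<N}2^{-r(N-R_j)}t(N)^r\lesssim t(N)^r .
\]
Thus a fixed multiple of $K$ is admissible in the supremum.

Let $\cL_j=\{\ell:2\cdot4^j\le\ell<3\cdot4^j\}$ and $\cL=\bigcup_{j=j_0}^{j_1}\cL_j$. For $\ell\in\cL_j$, put $z_\ell=2^{R_j-\ell}$. The exponent $R_j-\ell$ lies in $(4^j,2\cdot4^j]$, so the $z_\ell$ are distinct even integers. For $\ell\in\cL_j$, the number $2^{R_{j'}-\ell}$ is an integer if $j'\ge j$, and it is at most $2^{-4^j}\le\frac1{12n}$ if $j'<j$. Hence \eqref{eq:phase} holds. Since $\gamma_\ell=c_j$ on $\cL_j$, Lemma \ref{lem:example} gives
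\[
\|T\|^{1/\lambda}\gtrsim\sum_{j=j_0}^{j_1}4^jc_j^{1/\lambda}.
\]
Put $q=1/(r\lambda)\ge1$, and set $c_j=0$ for $j>j_1$. For $j_0\le j\le j_1$,
\[
4^{j/q}t(R_j)^r=\sum_{i\ge0}4^{-i/q}\cdot4^{(j+i)/q}c_{j+i}^r .
\]
Minkowski's inequality in $\ell_q$ therefore shows that
\[
\sum_{j=j_0}^{j_1}4^jc_j^{1/\lambda}\gtrsim\sum_{j=j_0}^{j_1}4^jt(R_j)^{1/\lambda}\gtrsim\sum_{N<R_{j_1}}t(N)^{1/\lambda}.
\]
In the last step, we used that $t$ is nonincreasing and that $t(0)\le\delta^{-R_{j_0}}t(R_{j_0})$. Letting $j_1\to\infty$ proves (a).

\emph{Part (b).} Replacing $(K^\ell)$ by $(K^{\ell+\nu})$ conjugates $T$ by a dyadic dilation and does not change $\|T\|$. Fix $\nu\in\Z$ and $L>\ell_0$. Let
\[
K^{\nu+N}=t_{\nu+N}(2N)\,\kappa(\cdot-4^N\bv)\qquad(\ell_0\le N\le L),
\]
and let the other kernels vanish. The hypothesis implies $t_\ell(N+1)\ge\delta t_\ell(N)$, so \eqref{eq:tail} gives $\tau_\ell\lesssim t_\ell$ for all $\ell$. After shifting the index by $\nu$, we apply Lemma \ref{lem:example} with $z_N=2^N$. Since $t_\ell(2N)\ge\delta t_\ell(N)$, we obtain
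\[
\|T\|^{1/\lambda}\gtrsim\sum_{N=\ell_0}^Lt_{\nu+N}(N)^{1/\lambda}.
\]
Let $L\to\infty$. Each missing term, with $N<\ell_0$, satisfies $t_{\nu+N}(N)\le\delta^{-\ell_0}t_{\nu'+\ell_0}(\ell_0)$ with $\nu'=\nu+N-\ell_0$. It is therefore controlled by the same estimate with $\nu'$ in place of $\nu$. This proves (b). \qed

\subsection{The Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Write $\tau=\tau_\ell$ for the tail of $K$, and let $\mathcal N(y)=\{N\in\N_0:2^N-1\le|y|\}$. Then $\#\mathcal N(y)\sim\log(e+|y|)$. Since $r\lambda\le1$, Minkowski's inequality gives
\[
\fD(\bK)^r=\big\|(\tau(N)^r)_N\big\|_{\ell_{1/(r\lambda)}}\le\int|K(y)|^r\,(\#\mathcal N(y))^{r\lambda}\,dy\sim D_\lambda(K)^r .
\]
So Theorem \ref{thm:main} proves the bound for $\alpha\ge\lambda$.

For the converse, it suffices to consider $0<\alpha<\lambda$. If $\tau(N)\le t(N):=(1+N)^{-\lambda}$ for all $N$, then
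\[
D_\alpha(K)^r\sim\sum_{N\ge0}(1+N)^{r\alpha-1}\tau(N)^r\lesssim1 .
\]
But $\sum t(N)^{1/\lambda}=\infty$. By Theorem \ref{thm:sharp}(a), the norm $\|T\|$ is unbounded over such $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weight}]
If the weighted norms are at most $1$, then $\tau_\ell(N)\le1/\omega(N)$. So the condition is sufficient by Theorem \ref{thm:main}.

For the converse, let $K^\ell=\omega(2\ell)^{-1}\kappa(\cdot-4^\ell\bv)$ for $\ell_0\le\ell\le L$, and let the other kernels vanish. Choose $\delta$ with $\omega(N+1)\le\omega(N)/\delta$. By \eqref{eq:tail}, the weighted norms are bounded uniformly in $\ell$ and $L$. Lemma \ref{lem:example} with $z_\ell=2^\ell$ gives $\|T\|^{1/\lambda}\gtrsim\sum_{\ell=\ell_0}^L\omega(2\ell)^{-1/\lambda}$. As $\omega$ is monotone, this is unbounded in $L$ if $\sum\omega(N)^{-1/\lambda}=\infty$.
\end{proof}

\begin{rem}\label{rem:strict}
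Suppose that $r\lambda<1$, and let
\[
K=\sum_{j\ge1}4^{-j\lambda}j^{-1/r}\kappa(\cdot-2^{R_j}\bv).
\]
By \eqref{eq:tail}, its tail is $\lesssim(N+2)^{-\lambda}(\log(N+2))^{-1/r}$. Hence $\fD(\bK)<\infty$, and $T$ is bounded. However, $\kappa(0)>0$, and for large $j$ the $j$-th summand dominates on a ball of fixed radius about $2^{R_j}\bv$. So $D_\lambda(K)^r$ diverges like $\sum1/j$. This operator is therefore not covered by the criteria of \cite{DPS,Ha}.
\end{rem}

\begin{rem}\label{rem:r}
Let $p<1$ and $q>p$. Take $\kappa$ and $\bv$ as in Case 3 above, and let $K=\sum_{j=1}^L\kappa(\cdot-2^{\ell_0}j\bv)$. With $f_1=w_{2^{\ell_0}}$ and $f_k=w_1$ for $k\ge2$, formula \eqref{eq:formula} gives
\[
|T(f_1,\ldots,f_n)(x)|=\sum_{j=1}^L\eta(x-je_1)^n .
\]
Thus $\|T\|\gtrsim L^{1/p}$. Yet the $L_q$ norm of $K(y)(\log(e+|y|))^\alpha$ is $O(L^{1/q}(\log L)^\alpha)$ for every $\alpha\ge0$. So the exponent $r$ in our conditions cannot be increased when $p<1$.
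\end{rem}

\end{document}
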